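\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\lmi}{lmi}
\DeclareMathOperator{\schur}{sc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[The size of derivative relaxations]{Determinantal multiples of elementary symmetric polynomials and the size of derivative relaxations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the smallest linear matrix inequality describing the second derivative relaxation of the orthant in $\RR^n$ has size of order $n^2$, and that Saunderson's description is optimal up to a factor $3/2+o(1)$. For all $2\le k\le n-2$ we prove a lower bound of order $kn$ for the hyperbolicity cone of the $k$-th elementary symmetric polynomial, and of order $kn^2$ for its analogue on symmetric matrices. We also determine the smallest pencil whose Schur complement is the Marcus--Lopes quotient $E_k/E_{k-1}$ on Hermitian $n\times n$ matrices when $n\le 2k-2$: its size is exactly $\binom n{k-1}^2$.
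\end{abstract}

\maketitle

\section{Introduction}

A basic question about a convex cone $C$ is how large the matrices must be in a description $C=\{X\mid A(X)\succeq0\}$, where $A$ is a {\it pencil}, that is, a linear map with values in the real symmetric $m\times m$ matrices. Write $\lmi(C)$ for the least possible {\it size} $m$.

We study this number for the following cones. Let $\cV_n$ be one of the spaces $\cD_n\subset\cS_n\subset\cH_n$ of real diagonal, real symmetric, or complex Hermitian $n\times n$ matrices. Let $E_k(X)$ be the sum of the principal $k\times k$ minors of $X$. On $\cD_n=\RR^n$ this is the elementary symmetric polynomial $e_k$. Its {\it hyperbolicity cone} $C_k(\cV_n)$ is the closure of the component of $\{E_k\neq0\}$ containing the identity. This cone is convex, and is called the $(n-k)$-th {\it derivative relaxation} of the orthant or of the positive semidefinite cone \cite{Re}.

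Sanyal \cite{San} described $C_{n-1}(\cD_n)$ by a pencil of size $n-1$, and Saunderson \cite{Sau} described $C_{n-2}(\cD_n)$ and $C_{n-1}(\cS_n)$ by pencils of sizes $\binom n2-1$ and $\binom{n+1}2-1$. Br\"and\'en \cite{Br} found pencils for all the cones $C_k(\cD_n)$. Kummer \cite{Ku2} reduced their size to $\binom n{k-1}$ and found pencils for all the cones $C_k(\cS_n)$.

Much less is known about lower bounds. Raghavendra, Ryder, Srivastava and Weitz \cite{RRSW} showed by counting that some perturbations of $e_k$ need exponential size, and left open whether $e_k$ itself has a small description. Kummer's bound for the Euclidean ball \cite{Ku1} was recently made sharp and extended to other convex sets by Li and Shu \cite{LS}. These bounds do not exceed the dimension of the cone, and we know of no earlier bound for a derivative relaxation that does. Our first result determines the order of growth for the second relaxation of the orthant.

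\begin{theorem}\label{th:second}
For $n\ge4$,
$$\frac{n(n-1)}3-1\ \le\ \lmi C_{n-2}(\cD_n)\ \le\ \frac{n(n-1)}2-1 .$$
\end{theorem}

The upper bound is \cite[Corollary 2]{Sau}. The lower bound extends to all the later relaxations.

\begin{theorem}\label{th:all}
For $2\le k\le n-2$,
$$\lmi C_k(\cD_n)>\frac{(k-1)n}6,\qquad \lmi C_k(\cS_n)>\frac{(k-1)n^2}{36}.$$
\end{theorem}

Both lower bounds follow from Theorem \ref{main}, which uses only that the pencil is positive on positive matrices and that $E_k$ divides its determinant. Nothing is assumed about the symmetry of the pencil, the other factors of the determinant, or the multiplicity of $E_k$.

\medskip
The pencils of Br\"and\'en and Kummer for $e_k$ are obtained by writing the quotient $e_k/e_{k-1}$, whose concavity is due to Marcus and Lopes \cite{ML}, as a Schur complement. Such expressions are known as Bessmertny\u{\i} realizations \cite{Be}. For Hermitian matrices we find their exact cost. Let $\schur(n,k)$ be the least size of a pencil $A$ on $\cH_n$ for which there is a real vector $b$ with
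\begin{equation}\label{eq:sc}
A(X)\succ0\quad\text{and}\quad b^TA(X)^{-1}b=\frac{E_{k-1}(X)}{E_k(X)}\qquad\text{for all } X\succ0 .
\end{equation}
When $b$ is the first basis vector, this says that $E_k/E_{k-1}$ is the Schur complement of $A$ onto its first entry.

\begin{theorem}\label{th:schur}
If $2\le k\le n\le 2k-2$, then
$$\schur(n,k)=\binom n{k-1}^2 .$$
If $k\ge2$ and $n>2k-2$, then $\binom{2k-2}{k-1}^2\le\schur(n,k)\le\binom n{k-1}^2$.
\end{theorem}

For $n=2k-2$ this is of order $4^n/n$, although $E_k$ and $E_{k-1}$ are coefficients of the characteristic polynomial and can be computed in polynomial time.

We do not decide whether $\lmi C_k(\cD_n)$ is bounded by a polynomial in $n$, so the question of \cite{RRSW} remains open in that form. Our bounds for arbitrary pencils are polynomial, and the exponential bound requires \eqref{eq:sc} and Hermitian arguments.

\section{Determinantal multiples and sums of squares}

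\subsection{The theorems of Cassels and Pfister}

The {\it length} $\ell(g)$ of a real rational function $g$ is the least number of squares of real rational functions whose sum is $g$. It is infinite if there is no such expression. We use two classical results.

\begin{itemize}
\item (Cassels \cite{Ca}) A positive definite real quadratic form in $M$ variables has length $M$.
\item (Pfister \cite{Pf}) In any field, the product of two sums of $2^a$ squares is a sum of $2^a$ squares.
\end{itemize}

We also need the following standard remark.

\begin{lemma}\label{special}
The length of a polynomial does not increase when a variable is set equal to zero, or when the polynomial is replaced by its leading coefficient with respect to a variable.
\end{lemma}

\begin{proof}
Let $0\ne g=\sum_{i=1}^\ell g_i^2$ with $g_i\in F(t)$, where $F$ is the field of real rational functions in the other variables. Expand the $g_i$ as Laurent series in $t$. A sum of nonzero squares in $F$ is nonzero, so the terms of lowest order do not cancel. Hence the lowest nonzero coefficient of $g$ is a sum of $\ell$ squares in $F$, and $g|_{t=0}$ is either this coefficient or zero. For the leading coefficient, expand in $1/t$.
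\end{proof}

\subsection{Polynomials that divide a determinant}

Let $f\in\RR[x_1,\ldots,x_N]$ have degree one in each of $x_1$ and $x_2$. Write $f=\alpha x_1x_2+\beta x_1+\gamma x_2+\delta$, with $\alpha,\beta,\gamma,\delta$ free of $x_1,x_2$. The {\it Rayleigh difference}
$$\Delta f=\partial_1f\,\partial_2f-f\,\partial_1\partial_2f=\beta\gamma-\alpha\delta$$
does not involve $x_1$ or $x_2$. Kummer, Plaumann and Vinzant \cite{KPV} showed that $\Delta f$ is a sum of squares of polynomials when a power of $f$ is the determinant of a definite pencil with positive semidefinite coefficients. For an arbitrary multiple of $f$ one must allow denominators, but the number of squares is still controlled by the ranks of two coefficients.

\begin{proposition}\label{ranks}
Let $f$ as above be irreducible. Let $A=\sum x_iA_i$ be a pencil that is positive definite at some point, and suppose that $f$ divides $\det A$. If $A_1$ and $A_2$ are positive semidefinite of rank at most $2^a$, then $\ell(\Delta f)\le2^a$.
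\end{proposition}

\begin{proof}
Solving $f=0$ for $x_1$ identifies the fraction field of $\RR[x]/(f)$ with $F=\RR(x_2,\ldots,x_N)$. The matrix $A$ is singular over $F$. Clearing denominators in a kernel vector, we get vectors of polynomials $w,u$ such that $Aw=fu$ and $w\neq0$ in $F^m$.

Put $q=w^Tu$, so that $w^TAw=fq$. Differentiation gives
$$w^TA_iw+2(\partial_iw)^TAw=q\,\partial_if+f\,\partial_iq .$$
Since $f$ and $Aw$ vanish over $F$, we obtain
\begin{equation}\label{eq:normal}
w^TA_iw=q\,\partial_if\qquad\text{in }F,\quad 1\le i\le N .
\end{equation}
If $A(e)\succ0$, then $w^TA(e)w$ is a sum of squares of elements of $F$ that are not all zero. It is therefore nonzero, and \eqref{eq:normal} shows that $q\ne0$ in $F$.

For $i=1,2$, the left side of \eqref{eq:normal} is a sum of $2^a$ squares. By Pfister's theorem, so is $q^2\,\partial_1f\,\partial_2f$. Divide by $q^2$ and note that $\partial_1f\,\partial_2f=\Delta f$ in $F$.
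\end{proof}

For an integer $M\ge2$ set
$$\rho(M)=2^{\lceil\log_2M\rceil-1}+1\ \ge\ \frac M2+1 .$$
Thus $\rho(M)-1$ is the largest power of two smaller than $M$. If $\ell(\Delta f)\ge M$ and $A_1,A_2\succeq0$, then the proposition shows that $A_1$ or $A_2$ has rank at least $\rho(M)$. The same dyadic threshold occurs in Kummer's bound for the ball \cite{Ku1}, which is the closest precedent for this section.

\subsection{Newton's forms}

We apply this to $f=E_k$ on $\cV_n$, with $x_1,x_2$ the first two diagonal entries. Put $\nu(n)=\dim\cV_n$. In the three cases $\nu(n)$ equals $n$, $\binom{n+1}2$ and $n^2$.

The form $E_k$ is irreducible for $1\le k\le n-1$. Indeed, a proper factorization would restrict to one of $e_k$. Since $e_k$ is multiaffine, the two factors would involve complementary sets of variables. All $k$-subsets of $\{1,\ldots,n\}$ would then meet a fixed nonempty proper subset in the same number of points, which is false.

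\begin{lemma}\label{newton}
If $2\le k\le n-2$, then $\ell(\Delta E_k)\ge\nu(\max(k,n-k))$.
\end{lemma}

\begin{proof}
We use Lemma \ref{special} throughout. For $Y\in\cV_{n-2}$,
$$E_k(\diag(x_1,x_2,Y))=x_1x_2E_{k-2}(Y)+(x_1+x_2)E_{k-1}(Y)+E_k(Y).$$
So $\Delta E_k$ restricts to the form that appears in Newton's inequalities,
$$Q_k(Y)=E_{k-1}(Y)^2-E_k(Y)E_{k-2}(Y).$$
Note that $Q_2(Y)=\frac12\big((\tr Y)^2+\tr Y^2\big)$ is positive definite on every $\cV_p$.

For $s\ge3$, the leading coefficient of $Q_s(\diag(t,Y'))$ in $t$ is $Q_{s-1}(Y')$. After $k-2$ such steps, $Q_k$ on $\cV_{n-2}$ becomes $Q_2$ on $\cV_{n-k}$, which has length $\nu(n-k)$ by Cassels' theorem.

Alternatively, restrict $Q_k$ to a diagonal block $\cV_k\subset\cV_{n-2}$. There
$$Q_k(Y)=(\det Y)^2\,Q_2(Y^{-1}).$$
Inversion induces an automorphism of the function field of $\cV_k$, so this restriction has length $\nu(k)$.
\end{proof}

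When $k=2$, the form $\Delta E_2$ is, up to sign, the second fundamental form of the quadric $\{E_2=0\}$. Proposition \ref{ranks} then bounds ranks from below by curvature, in the spirit of the Hessian inequality of Mignon and Ressayre \cite{MR}. Here it is applied to coefficients of the pencil, at points where the other factors of the determinant may vanish to any order.

\section{The derivative relaxations}

\subsection{The general lower bound}

Call a pencil $A$ on $\cV_n$ {\it positive} if $A(X)\succ0$ whenever $X\succ0$. By continuity, $A(X)\succeq0$ whenever $X\succeq0$.

\begin{theorem}\label{main}
Let $2\le k\le n-2$. A positive pencil on $\cV_n$ whose determinant is divisible by $E_k$ has size at least
\begin{equation}\label{eq:main}
1+\sum_{s=2}^k\rho\big(\nu(\max(s,n-k))\big).
\end{equation}
The same number is a lower bound for $\lmi C_k(\cV_n)$.
\end{theorem}

A single coefficient accounts for only one term of this sum. The terms add up because the hypothesis is inherited by the kernel of a coefficient.

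\subsection{Compression to a kernel}

\begin{lemma}\label{compress}
Let $2\le k\le n$, and let $A$ be a positive pencil of size $m$ on $\cV_n$ whose determinant is divisible by $E_k$. Let $r$ be the rank of $A_1=A(\diag(1,0,\ldots,0))$. Then there is a positive pencil of size $m-r$ on $\cV_{n-1}$ whose determinant is divisible by $E_{k-1}$.
\end{lemma}

\begin{proof}
For $Y\in\cV_{n-1}$, let $B(Y)$ be the restriction of the quadratic form $A(\diag(0,Y))$ to $\ker A_1$. It is also the restriction of $A(\diag(1,Y))$, so $B$ is positive. In particular $\det B\ne0$.

In a basis that diagonalizes $A_1$ one sees that the leading term in $t$ of
$$\det A(\diag(t,Y))=\det\big(tA_1+A(\diag(0,Y))\big)$$
is $c\,t^r\det B(Y)$, with $c>0$. This polynomial is divisible by $tE_{k-1}(Y)+E_k(Y)$. Comparing leading coefficients shows that $E_{k-1}$ divides $\det B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
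By Proposition \ref{ranks} and Lemma \ref{newton}, one of the first two diagonal entries has a coefficient of rank at least $\rho(\nu(\max(k,n-k)))$. After a permutation we may assume that it is the first. Apply Lemma \ref{compress}, which replaces $(n,k)$ by $(n-1,k-1)$ and leaves $n-k$ unchanged. After $k-1$ repetitions we reach a positive pencil whose determinant is divisible by $E_1$, so its size is at least one. This proves the first assertion.

Now suppose that $C_k(\cV_n)=\{A\succeq0\}$. Let $X_0$ be an interior point. For any $X$ we have $A(X_0)\pm\ep A(X)\succeq0$ for small $\ep$, so $\ker A(X_0)\subset\ker A(X)$. After dividing out this common kernel, $A$ is positive definite on the interior of the cone. In particular it is a positive pencil. It is singular on the boundary of the cone, so $\det A$ and $E_k$ both vanish on a semialgebraic set of codimension one. They therefore have a common factor. As $E_k$ is irreducible, it divides $\det A$, and the first assertion applies.
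\end{proof}

\subsection{Numerical consequences}

\begin{proof}[Proof of Theorem \ref{th:second}]
Write $k=n-2=2^a+c$ with $0\le c<2^a$. For $\cD_n$, the number \eqref{eq:main} equals
$$k+\sum_{s=2}^k2^{\lceil\log_2s\rceil-1}=k+\frac{4^a-1}3+c\,2^a .$$
Since $4^a+3c\,2^a\ge(2^a+c)^2$, this is at least $k+(k^2-1)/3=n(n-1)/3-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:all}]
Put $M_s=\max(s,n-k)$. Then $M_s\ge(2s+n-k)/3$, so the mean of $M_2,\ldots,M_k$ is at least $(n+2)/3$. For $\cD_n$ the $s$-th term of \eqref{eq:main} exceeds $M_s/2$, which gives the first bound. For $\cS_n$ it exceeds $M_s^2/4$, and the mean of the $M_s^2$ is at least $(n+2)^2/9$.
\end{proof}

For $\cS_n$ the $s$-th term also exceeds $s(s+1)/4$, whence
$$\lmi C_k(\cS_n)>k^3/12\qquad(2\le k\le n-2).$$
So for each fixed $j\ge2$, the $j$-th derivative relaxation of the positive semidefinite cone needs size at least $(\frac1{12}-o(1))n^3$. Saunderson and Parrilo \cite{SP} showed that size $O(jn^2)$ suffices once auxiliary variables are allowed. Auxiliary variables therefore save a factor of order at least $n$ for every such $j$.

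\section{Schur complements on Hermitian matrices}

In this section $V=\CC^n$ has the standard orthonormal basis $\mathbf e_1,\ldots,\mathbf e_n$, and $d=k-1\ge1$. For $X\in\End(V)$, let $\Lambda^dX\in\End(\Lambda^dV)$ be the matrix of its $d\times d$ minors, so that $\tr\Lambda^dX=E_{k-1}(X)$. We construct one solution of \eqref{eq:sc}, and then show that for $n\le2d$ every solution contains it.

\subsection{A pencil of size $\binom nd^2$}\label{construct}

The following construction is a Hermitian version of Kummer's pencil for $e_k$ \cite{Ku2}, from which the weights $1/(k-|S\cap T|)$ below are taken.

Let $W$ be the real vector space of Hermitian endomorphisms of $\Lambda^dV$. Write $\ep_v$ for left exterior multiplication by $v\in V$. For $I\subset\{1,\ldots,n\}$, write $\ep_I$ for left multiplication by the basis multivector $\mathbf e_I$. For $0\le j\le d$ and $\phi\in W$, set
$$D_j(v,\phi)=\sum_{|I|=d-j}\ep_I^*\,\ep_v\,\phi\,\ep_I:\ \Lambda^jV\to\Lambda^{j+1}V,
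\qquad c_j=\int_0^1(1-z)^jz^{d-j}\,dz .$$
The sum defining $D_j$ does not depend on the orthonormal basis. Define a pencil $A^0$ of symmetric bilinear forms on $W$ by
$$A^0(vv^*)(\phi,\psi)=\sum_{j=0}^dc_j\operatorname{Re}\tr\big(D_j(v,\phi)D_j(v,\psi)^*\big).$$
The right side is a Hermitian form in $v$, so this determines a linear map on $\cH_n$, which is equivariant for the unitary group. Each $A^0(vv^*)$ is positive semidefinite. The term $j=d$ contributes $c_d(n-d)\tr\phi^2$ to $A^0(\mathrm{Id})(\phi,\phi)$. Hence $A^0$ is positive.

\begin{lemma}\label{model}
For $X\in\cH_n$ and $\psi\in W$, one has $A^0(X)(\Lambda^dX,\psi)=E_k(X)\tr\psi$.
\end{lemma}

\begin{proof}
By equivariance we may take $X=\diag(x)$. Let $S,T$ range over $d$-subsets, and let $|J|=j$. From the definition,
$$D_j(\mathbf e_i,\Lambda^dX)\,\mathbf e_J=(-1)^{d-j}\Big(\sum_{S\supset J,\ i\notin S}x^S\Big)\,\mathbf e_i\wedge \mathbf e_J ,$$
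$$\big\langle D_j(\mathbf e_i,\psi)\,\mathbf e_J,\ \mathbf e_i\wedge \mathbf e_J\big\rangle=(-1)^{d-j}\sum_{T\supset J,\ i\notin T}\psi_{TT}.$$
For $0\le a\le d$ we have $\sum_j\binom ajc_j=\int_0^1z^{d-a}dz=1/(k-a)$. Therefore
$$A^0(X)(\Lambda^dX,\psi)=\sum_T\psi_{TT}\sum_S\sum_{i\notin S\cup T}\frac{x_ix^S}{k-|S\cap T|}.$$
Fix $T$ and a $k$-subset $U$. The monomial $x^U$ arises from $|U\setminus T|$ pairs $(S,i)$, each with weight $1/(k-|U\cap T|)=1/|U\setminus T|$. So the coefficient of $\psi_{TT}$ is $e_k(x)$.
\end{proof}

Let $b$ be the trace form on $W$. The lemma says that $E_k(X)A^0(X)^{-1}b=\Lambda^dX$ for $X\succ0$. Taking traces gives \eqref{eq:sc}. This proves the upper bounds in Theorem \ref{th:schur}.

\subsection{Minors}

Let $(A,b)$ be any solution of \eqref{eq:sc}, of size $m$. Extend $A$ complex linearly to $\End(V)=\cH_n\otimes\CC$, and consider the rational map
$$w(X)=E_k(X)\,A(X)^{-1}b .$$

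\begin{lemma}\label{minors}
There is a linear map $L:\End(\Lambda^dV)\to\CC^m$ with $w(X)=L(\Lambda^dX)$.
\end{lemma}

The first step of the proof is analogous to Knese's degree bounds for Agler decompositions \cite{Kn}. The second is the classical description of rank-one affine functions; see \cite{Ba}.

\begin{proof}
Fix $X\succ0$ and $v\in V$. Choose a basis of $\RR^m$ in which $A(X)$ is the identity, and let $A(vv^*)=\sum_a\lambda_a\Pi_a$ be the spectral decomposition, with the $\lambda_a$ distinct. Then
$$A(X+tvv^*)^{-1}b=\sum_a\frac{\Pi_ab}{1+t\lambda_a},\qquad
b^TA(X+tvv^*)^{-1}b=\sum_a\frac{|\Pi_ab|^2}{1+t\lambda_a}.$$
Since $vv^*$ has rank at most one, $E_k(X+tvv^*)=E_k(X)(1+t\lambda)$ for some $\lambda$. By \eqref{eq:sc}, the second sum has no pole outside $1+t\lambda=0$. Hence $\Pi_ab=0$ unless $\lambda_a\in\{0,\lambda\}$. It follows that $w(X+tvv^*)$ is affine in $t$.

Thus the Hessian of $w$ satisfies $w''(X)(vv^*,vv^*)=0$. This is a polynomial identity in $v$ and $\bar v$, and the positive definite matrices are Zariski dense in $\End(V)$. So
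\begin{equation}\label{eq:hess}
w''(uv^T,uv^T)=0\qquad\text{identically, for all }u,v\in V.
\end{equation}
In particular $w$ is affine in each matrix entry. It is therefore a polynomial, homogeneous of degree $d$.

Polarizing \eqref{eq:hess} in $u$ and then in $v$ gives
$$w''(u_1v_1^T,u_2v_2^T)=-w''(u_1v_2^T,u_2v_1^T).$$
Let $\tilde w$ be the symmetric $d$-linear map associated with $w$. Then $\tilde w(u_1v_1^T,\ldots,u_dv_d^T)$ is alternating in the $v_i$, and by symmetry also in the $u_i$. Expanding $\tilde w(X,\ldots,X)$ in the entries of $X$ now expresses $w$ as a linear combination of $d\times d$ minors.
\end{proof}

Define a trilinear form on $\End(V)\times\End(\Lambda^dV)\times\End(\Lambda^dV)$ by
$$K(Z,\phi,\psi)=L(\phi)^TA(Z)L(\psi).$$
The matrices $\Lambda^dX$ span $\End(\Lambda^dV)$, and $b^Tw(X)=\tr\Lambda^dX$. Hence $b^TL(\psi)=\tr\psi$ for all $\psi$. Since $A(X)w(X)=E_k(X)b$, we obtain
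\begin{equation}\label{eq:K}
K(Z,\phi,\psi)=K(Z,\psi,\phi),\qquad K(X,\Lambda^dX,\psi)=E_k(X)\tr\psi .
\end{equation}

\subsection{Uniqueness}

\begin{proposition}\label{unique}
If $d+1\le n\le2d$, then only one trilinear form $K$ satisfies \eqref{eq:K}.
\end{proposition}

We need some notation. Let $M=V\otimes\Lambda^dV\otimes\Lambda^dV$, and let $\tau$ exchange the last two factors. The $GL(V)$-module $V\otimes\Lambda^dV$ is the sum of $\Lambda^{d+1}V$ and one other irreducible module, not isomorphic to it. Let $P$ be the resulting projection of $M$ onto $\Lambda^{d+1}V\otimes\Lambda^dV$. Put
$$R=2P-1,\qquad \Gamma=R\tau+\tau R .$$
Write $[p,q]$ for the irreducible module whose Young diagram has columns of lengths $p\ge q$. By Pieri's rule, the image of $P$ is the sum of the modules
$$T_i=[d+i+1,d-i],\qquad 0\le i\le n-d-1,$$
each taken once. Let $M_i\subset M$ be the isotypic component of type $T_i$, and let $M'$ be the sum of the remaining isotypic components.

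\begin{lemma}\label{spectrum}
Suppose $d+1\le n\le2d$. On $M'$ one has $R=-1$ and $\Gamma^2=4$. On $M_i$ the operator $\Gamma$ is a scalar $2\gamma_i$, with
$$\gamma_i=\pm\frac{i+1}{d+1}.$$
\end{lemma}

\begin{proof}
On $M'$ we have $P=0$, so $R=-1$ and $\Gamma=-2\tau$.

Recall that $\Lambda^dV\otimes\Lambda^dV=\bigoplus_jU_j$, where $U_j=[d+j,d-j]$, and that the exchange of the factors acts on $U_j$ by $(-1)^j$; see \cite[Lecture 15]{FH}. Since $i\le n-d-1\le d-1$, the module $T_i$ occurs exactly twice in $M$: once in $V\otimes U_i$ and once in $V\otimes U_{i+1}$. On the two-dimensional multiplicity space, $\tau$ has trace zero and $P$ has rank one. So $R$ has trace zero as well. For traceless $2\times2$ matrices, $R\tau+\tau R$ is the scalar $\tr(R\tau)=2\tr(P\tau)$. Hence $\gamma_i$ is the eigenvalue of $P\tau P$ on $T_i\subset\Lambda^{d+1}V\otimes\Lambda^dV$.

To compute it, let $\ep_a$ be exterior multiplication by $\mathbf e_a$ and let $\iota_a$ be its adjoint. On $\bigoplus_{p+q=2d+1}\Lambda^pV\otimes\Lambda^qV$ consider
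$$\delta_-=\sum_a\iota_a\otimes\ep_a,\qquad\delta_+=\sum_a\ep_a\otimes\iota_a,$$
and the exchange of factors $\sigma$. Let $\mu:M\to\Lambda^{d+1}V\otimes\Lambda^dV$ be exterior multiplication of the first two factors. Then $\mu\mu^*=d+1$ and $P=\mu^*\mu/(d+1)$. Moreover
$$\mu\tau\mu^*(\eta\otimes\omega)=\sum_a(\mathbf e_a\wedge\omega)\otimes\iota_a\eta=\sigma\delta_-(\eta\otimes\omega).$$
So $(d+1)\gamma_i$ is the eigenvalue of $\sigma\delta_-$ on $T_i$. Its square is the eigenvalue of $(\sigma\delta_-)^2=\delta_+\delta_-$.

The anticommutation relations between the $\iota_a$ and the $\ep_a$ give $[\delta_+,\delta_-]=p-q$ on $\Lambda^pV\otimes\Lambda^qV$. Thus $\delta_\pm$ generate an action of $\mathfrak{sl}_2$ commuting with $GL(V)$, the one from skew Howe duality. By Pieri's rule, $T_i$ occurs once in $\Lambda^pV\otimes\Lambda^qV$ if $|p-q|\le2i+1$, and does not occur otherwise. Its multiplicity spaces therefore form the irreducible $\mathfrak{sl}_2$-module of highest weight $2i+1$. On the line of weight one in that module, $\delta_+\delta_-$ acts by $(i+1)^2$.
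\end{proof}

\begin{proof}[Proof of Proposition \ref{unique}]
Write the difference of two solutions as
$$(Z,\phi,\psi)\mapsto\tr\big(\kappa\circ(Z\otimes\phi\otimes\psi)\big),\qquad\kappa\in\End(M).$$
The first condition in \eqref{eq:K} says that $\kappa\tau=\tau\kappa$.

By the density theorem, the operators $X\otimes\Lambda^dX$ span all endomorphisms of $V\otimes\Lambda^dV$ that preserve its two irreducible summands. So the operators $X\otimes\Lambda^dX\otimes\psi$ span the commutant of $R$ in $\End(M)$. The second condition in \eqref{eq:K} then gives $\tr(\kappa(\theta+R\theta R))=0$ for all $\theta\in\End(M)$. This means that $\kappa R=-R\kappa$.

Consequently $\kappa\Gamma=-\Gamma\kappa$, and $\kappa$ maps each eigenspace of $\Gamma$ into the eigenspace of the opposite eigenvalue. By Lemma \ref{spectrum}, the numbers $|\gamma_i|$ are distinct and lie strictly between $0$ and $1$. Thus $-2\gamma_i$ is not an eigenvalue of $\Gamma$, and $\kappa$ vanishes on every $M_i$. Also $\kappa$ preserves $M'=\ker(\Gamma^2-4)$. There it anticommutes with $R=-1$, so it vanishes on $M'$ too.
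\end{proof}

\begin{proof}[Proof of Theorem \ref{th:schur}]
Only the lower bounds remain. Let $(A,b)$ satisfy \eqref{eq:sc}, with size $m$ and trilinear form $K$. Each bilinear form $K(Z,\cdot,\cdot)$ has rank at most $m$.

Suppose $n\le2d$. By Lemma \ref{model}, the complexification of $A^0$ satisfies \eqref{eq:K}, so it equals $K$. Since $A^0(\mathrm{Id})$ is positive definite on $W$, we get $m\ge\dim W=\binom nd^2$.

If $n>2d$, restrict $K$ to the endomorphisms of $\CC^{2d}\subset\CC^n$ and of $\Lambda^d\CC^{2d}$, extended by zero. The restriction still satisfies \eqref{eq:K}, and the same argument gives $m\ge\binom{2d}d^2$.
\end{proof}

\subsection{Pencils with a coefficient of rank one}

Proposition \ref{ranks} prevents two diagonal entries from both having coefficients of small rank, but it allows a single one. On $\cH_n$, a single coefficient of rank one already forces the bound of Theorem \ref{th:schur}.

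\begin{proposition}
Let $2\le k\le n-1\le2k-2$, and let $A$ be a positive pencil on $\cH_n$ whose determinant is divisible by $E_k$. If $A(vv^*)$ has rank one for some $v$, then $A$ has size at least $\binom{n-1}{k-1}^2$.
\end{proposition}

\begin{proof}
After scaling and a unitary change of basis, $v=\mathbf e_1$. Write $A(vv^*)=bb^T$, and put $B(Y)=A(\diag(0,Y))$ for $Y\in\cH_{n-1}$. The polynomial $\det(B(Y)+tbb^T)$ is nonzero and has degree at most one in $t$. Therefore
$$\det\big(B(Y)+tbb^T\big)=c(Y)\big(E_k(Y)+tE_{k-1}(Y)\big)$$
for a nonzero polynomial $c$. In particular $\det B\neq0$. The matrices $B(Y)$ with $Y\succ0$ are positive semidefinite and all have the same kernel, so they are positive definite. Comparing coefficients of $t$ gives $b^TB^{-1}b=E_{k-1}/E_k$, and Theorem \ref{th:schur} applies.
\end{proof}

\end{document}
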